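\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[breaklinks,colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\operatorname{opt}}
\newcommand{\cost}{\operatorname{cost}}

\title{Complementation Suffices for the Hardness of Cluster Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Cao and Xu proved that Cluster Deletion is NP-hard to approximate within $\sqrt2-\epsilon$, and within the optimal factor $2-\epsilon$ under the Unique Games Conjecture.  Their proof and two independent ones all attach a large clique to the complement of a Vertex Cover instance.  We give a proof with no gadget: the hard instance is the complement of a hard instance of almost coloring, and the analysis is one count of vertex pairs.  Two colors give $2-\epsilon$, by a theorem of Bansal and Khot [FOCS 2009].  Three colors give $3/2-\epsilon$ unconditionally, by a recent preprint of OpenAI.

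  The same count gives a short proof of Cao and Xu's ratio-preserving reduction from Vertex Cover, and hence of their $\sqrt2-\epsilon$ bound from refereed results alone.
\end{abstract}

\section{Introduction}

A \emph{clustering} of a graph is a partition of its vertices into cliques, called \emph{clusters}, and its \emph{cost} is the number of edges that join different clusters.
The \emph{Cluster Deletion} problem is to find a clustering of minimum cost.
In other words, we want to remove as few edges as possible so that every remaining component is complete.

If edges may also be inserted, we get \emph{Cluster Editing}, and algorithms for the two problems long developed side by side.
For Cluster Deletion, Charikar et al.~\cite{charikar} obtained ratio~$4$, van Zuylen and Williamson~\cite{zuylen} ratio~$3$, and Veldt et al.~\cite{veldt} ratio~$2$.
For Cluster Editing, Cohen-Addad et al.~\cite{cohen-addad} went below~$2$.

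As for lower bounds, Shamir et al.~\cite{shamir} showed that Cluster Deletion is APX-hard, and Dessmark et al.~\cite{dessmark} gave the explicit constant $881/880$.
Cao and Xu~\cite{cao-xu} recently determined the threshold under the Unique Games Conjecture (UGC).\footnote{A preprint of OpenAI~\cite{openai-ugc} announces a proof of the UGC, which would make the factor $2-\epsilon$ unconditional.  We do not use it.}
The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[\cite{cao-xu}]\label{thm:main}
  For every fixed $\epsilon>0$, approximating Cluster Deletion within $\sqrt2-\epsilon$ is NP-hard.  If the UGC holds, then so is approximating it within $2-\epsilon$.
\end{theorem}

The second statement was found independently by Azizeddin et al.~\cite{azizeddin} and by Adriaens~\cite{adriaens}.
All three proofs take an $n$-vertex instance of Vertex Cover, complement it, and add $\Theta(n^2)$ or $n^3$ universal vertices, so that the edges at the new vertices outweigh the original ones.
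In~\cite{cao-xu} and~\cite{azizeddin}, an exchange argument then gathers the new vertices in one cluster.
The proof of Adriaens is the simplest we know.
He notes that the edges deleted at each new vertex mark a vertex cover, and he bounds the cost of the original edges as an error term.
His estimates also yield the first statement.

We observe that no vertex has to be added.
The clusterings of the complement~$\overline G$ are the proper colorings of~$G$, and each of them separates the ends of every edge of~$G$.  Hence
\[
  \text{cost} \;=\; \text{number of separated vertex pairs} \;-\; |E(G)|.
\]
If $G$ is almost bipartite, then some coloring separates at most about half of all pairs.
If $G$ has no large independent set, then every coloring separates nearly all pairs.
This is a gap of almost~$2$, and subtracting $|E(G)|$ from both quantities can only widen it.

To state this precisely, call an $n$-vertex graph \emph{$(q,\delta)$-colorable} if it has $q$ disjoint independent sets that together contain at least $(1-\delta)n$ vertices.

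\begin{theorem}\label{thm:complement}
  Let $q\ge2$ be an integer, let $1\le c<q/(q-1)$, and let $\delta>0$ be small enough in terms of $q$ and~$c$.
  If an $n$-vertex graph~$G$ is $(q,\delta)$-colorable, then every $c$-approximate clustering of~$\overline G$ has a cluster of more than $\delta n$ vertices.
\end{theorem}

Such a cluster is a large independent set of~$G$.
Finding one is hard for $q=2$ under the UGC~\cite{bansal-khot}, and for $q=3$ unconditionally~\cite{openai-three}.
Since $3/2>\sqrt2$, Theorem~\ref{thm:main} follows.
The proof has no added clique, no exchange argument, and no error term to outweigh, and the instance keeps its $n$ vertices.

This economy comes from the choice of starting problem.
The theorem of Bansal and Khot~\cite{bansal-khot} strengthens that of Khot and Regev~\cite{khot-regev}, on which the earlier proofs rest: under the same assumption, it supplies two disjoint independent sets of nearly half the vertices instead of one.
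The result for $q=3$ is so far available only as a preprint.
Theorem~\ref{thm:main} does not depend on its correctness, because our count also proves the reduction theorem of Cao and Xu, which gives $\sqrt2-\epsilon$ from the hardness of Vertex Cover~\cite{kms}.

\begin{theorem}[\cite{cao-xu}; see also~\cite{cao-xu-repulsion}]\label{thm:vc}
  For every constant $c>1$ there is a constant~$c'$ with the following property.
  If Cluster Deletion can be $c$-approximated in time $f(N)$ on graphs with $N$ vertices, then Vertex Cover can be $c$-approximated in time $O(f(c'n^2)+n^4)$ on graphs with $n$ vertices.
\end{theorem}

For this theorem we do pad~$G$ with isolated vertices, which after complementation is the construction of~\cite{cao-xu,azizeddin,adriaens}.
We also borrow from Cao and Xu the idea of trying both ends of an edge to absorb an additive error.
The difference is in the analysis, which takes the largest cluster as it stands and gives the new vertices no special role.

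The correspondence between clusterings and colorings is standard, as is the fact that adding a nonnegative constant to a minimization objective preserves approximation ratios.
Gr\"uttemeier and Komusiewicz~\cite{gruettemeier} have reduced partition into three cliques to exact Cluster Deletion, again by adding large cliques.
We are not aware of an earlier use of almost coloring for this problem.

\section{The Reduction from Almost Coloring}

Graphs are simple, undirected, and have at least one vertex.
The complement of~$G$ is written~$\overline G$, and $\tau(G)$ is the smallest size of a vertex cover of~$G$.
We write $\OPT(H)$ for the least cost of a clustering of~$H$, and call a clustering \emph{$c$-approximate} if it costs at most $c\cdot\OPT(H)$.
For a clustering~$\mathcal C$, let $s(\mathcal C)$ be the number of \emph{ordered} pairs of vertices, adjacent or not, that lie in different clusters.

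\begin{lemma}\label{lem:pairs}
  Let $I_1,\dots,I_q$ be disjoint independent sets of an $n$-vertex graph~$G$, and let $c\ge1$.
  Every $c$-approximate clustering~$\mathcal C$ of~$\overline G$ satisfies
  $s(\mathcal C)\le c\,\bigl(n^2-\sum_j|I_j|^2\bigr)$.
\end{lemma}
\begin{proof}
  Let $\mathcal P$ be the clustering of~$\overline G$ formed by the nonempty sets~$I_j$ and singletons.
  Every clustering of~$\overline G$ separates the ends of all $m=|E(G)|$ edges of~$G$, and it pays for every other pair that it separates.  Thus
  \[
    s(\mathcal C)=2\cost(\mathcal C)+2m
    \le c\,\bigl(2\cost(\mathcal P)+2m\bigr)
    =c\,s(\mathcal P)
    \le c\,\Bigl(n^2-\sum_j|I_j|^2\Bigr).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complement}]
  By the Cauchy--Schwarz inequality, the $q$ independent sets satisfy $\sum_j|I_j|^2\ge(1-\delta)^2n^2/q$.
  If no cluster has more than $\delta n$ vertices, then each vertex is separated from at least $(1-\delta)n$ others, and Lemma~\ref{lem:pairs} gives
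  \[
    1-\delta\le c\left(1-\frac{(1-\delta)^2}{q}\right).
  \]
  This fails for all sufficiently small~$\delta$, because $c\,(1-1/q)<1$.
\end{proof}

We cite the following three hardness results.  For the decision form of the first, see also~\cite{bafna}.

\begin{theorem}\label{thm:known}
  Fix $0<\delta<1/3$ and $\epsilon>0$.  Call an $n$-vertex graph a \emph{no-instance} if none of its independent sets has more than $\delta n$ vertices.
  \begin{itemize}
  \item[\textup{(i)}] \textup{(Bansal and Khot~\cite{bansal-khot})} Under the UGC, it is NP-hard to distinguish $(2,\delta)$-colorable graphs from no-instances.
  \item[\textup{(ii)}] \textup{(OpenAI~\cite{openai-three}, preprint)} It is NP-hard to distinguish $3$-colorable graphs from no-instances.
  \item[\textup{(iii)}] \textup{(Khot et al.~\cite{kms})} Approximating Vertex Cover within $\sqrt2-\epsilon$ is NP-hard.
  \end{itemize}
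\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that we have a $c$-approximation algorithm with $c<q/(q-1)$, and take $\delta<1/3$ as in Theorem~\ref{thm:complement}.
  Given~$G$, run the algorithm on~$\overline G$ and accept if some cluster has more than $\delta n$ vertices.
  This accepts every $(q,\delta)$-colorable graph.
  It rejects every no-instance, since clusters are independent in~$G$.
  With $q=2$, Theorem~\ref{thm:known}(i) gives the second statement.
  With $q=3$, Theorem~\ref{thm:known}(ii) gives the first, even with $3/2$ in place of~$\sqrt2$.
\end{proof}

Vertex Cover corresponds to the case $q=1$ of Lemma~\ref{lem:pairs}.

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
  Let $c'=\lceil 4c^2/(c-1)\rceil$ and $N=c'n^2$.
  If the input graph~$G$ has no edge, return the empty set; otherwise fix an edge.
  For each of its two ends~$v$, pad $G-v$ with isolated vertices to a graph~$G_v$ on $N$ vertices, and compute a $c$-approximate clustering of~$\overline{G_v}$.
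  A largest cluster is independent in~$G_v$, so the vertices of~$G$ outside it, which include~$v$, form a vertex cover of~$G$.
  Return the smaller of the two covers.  The time taken is $2f(N)+O(N^2)$.

  Consider an end~$v$ that belongs to a minimum vertex cover, so that $r:=\tau(G_v)=\tau(G)-1$.
  Let $\mathcal C$ be its clustering, with a largest cluster of $N-k$ vertices.
  Every vertex is separated from at least $k$ others, and $2k(N-k)$ ordered pairs have exactly one member in that cluster.
  Lemma~\ref{lem:pairs}, applied to a maximum independent set of~$G_v$, therefore gives
  \[
    \max\{kN,\;2k(N-k)\}\le s(\mathcal C)\le c\,\bigl(N^2-(N-r)^2\bigr)\le 2crN.
  \]
  The first term of the maximum shows that $k\le 2cr\le 2cn$.
  The second then shows that $k\le cr+k^2/N\le cr+c-1$.
  So the cover has at most $k+1\le c(r+1)=c\,\tau(G)$ vertices.
\end{proof}

Theorems~\ref{thm:vc} and~\ref{thm:known}(iii) prove the first statement of Theorem~\ref{thm:main} again, this time without the preprint~\cite{openai-three}.

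\section{Further consequences and discussion}

Since nothing is added to the graph, the proof of Theorem~\ref{thm:main} says more about where the hardness lies.

\subsection{Deleting every edge}

On the instances built in~\cite{cao-xu,azizeddin,adriaens}, almost all edges are inside the added clique, and an optimal solution deletes a vanishing fraction of the edges.
On ours, it is hard to do noticeably better than deleting every edge, even when about half of them can be kept.

\begin{corollary}\label{cor:gap}
  Fix $0<\epsilon<1/4$.  Under the UGC, given a graph~$H$ with $M>0$ edges, it is NP-hard to distinguish $\OPT(H)\le(1/2+\epsilon)M$ from $\OPT(H)\ge(1-\epsilon)M$.
\end{corollary}
\begin{proof}
  Let $G$ be an instance of Theorem~\ref{thm:known}(i) with $\delta=\epsilon/4$, and let $H=\overline G$.  We may assume that $n\ge1/\delta$.
  If $G$ is $(2,\delta)$-colorable, then taking its two independent sets as clusters keeps at least
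  \[
    \frac{(1-\delta)^2n^2}{4}-\frac n2\ge\Bigl(\frac14-\delta\Bigr)n^2\ge\Bigl(\frac12-2\delta\Bigr)M
  \]
  edges.
  In particular, $M\ge n^2/8$ in this case, so inputs with smaller~$M$ can be rejected at once.
  For a no-instance with $M\ge n^2/8$, each vertex keeps at most $\delta n$ of its edges in any clustering, so at most $\delta n^2/2\le4\delta M=\epsilon M$ edges are kept.
\end{proof}

The constant $1/2$ cannot be lowered unless $\mathrm P=\mathrm{NP}$, because of the $2$-approximation of~\cite{veldt}.

\subsection{Relation to other clustering problems}

\emph{Strong Triadic Closure} asks for a smallest set of \emph{weak} edges that meets every induced path on three vertices.
The edges cut by a clustering form such a set.
Moreover, in any solution, the vertices joined to a given vertex by edges that are not weak form a clique.
These two facts are all that the proof of Corollary~\ref{cor:gap} needs, so the corollary holds for this problem too.
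This recovers the factor $2-\epsilon$ stated for it by Adriaens~\cite{adriaens}.

The argument does not extend to Cluster Editing.
There a cluster may contain nonadjacent vertices, so the cost and the number of separated pairs no longer differ by a constant.

\end{document}
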